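\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ft}{{\mathbb F}_2}
\newcommand{\Zt}{{\mathbb Z}/2{\mathbb Z}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
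\newtheorem{definition}[theorem]{Definition}

\title[Large 2-Selmer ranks of quadratic twists]{Large 2-Selmer Ranks of Quadratic Twists of Elliptic Curves with Partial Rational Two-Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$ with $E(K)[2]\simeq\Zt$ and no cyclic 4-isogeny over $K(E[2])$. Klagsbrun showed that each fixed $r$ permitted by parity is the 2-Selmer rank of $\gg X/\log X$ twists of $E$ by quadratic extensions of conductor less than $X$. We prove a lower bound that is uniform for $0\le r\le(1-\eps)\log X/\log\log X$, which is the whole range of possible ranks up to a constant factor: the twists of 2-Selmer rank $r$ are asymptotically at least as numerous as those of Tamagawa ratio $2^r$, whose number we determine. When $r/\log\log X\to\infty$ we also prove the matching upper bound, after setting aside the twists that ramify at abnormally many very small primes. All results are unconditional.
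\end{abstract}

\maketitle

\section{Introduction}

We study how often a large integer is the 2-Selmer rank
$$d_2(E^F/K)=\dim_{\Ft}\Sel_2(E^F/K)-\dim_{\Ft}E^F(K)[2]$$
of a quadratic twist $E^F$ of a fixed elliptic curve $E$ over a number field $K$. Throughout, $E(K)[2]\simeq\Zt$ and $E$ has no cyclic 4-isogeny defined over $M=K(E[2])$. We write $\phi:E\to E'$ for the isogeny with kernel $E(K)[2]$ and $\hat\phi$ for its dual.

\begin{definition}
Let $S(X)$ be the set of quadratic extensions $F/K$ whose finite conductor has norm less than $X$. Write the Tamagawa ratio of $E^F$ as
$$2^{t(F)}=|\Sel_\phi(E^F/K)|\,/\,|\Sel_{\hat\phi}(E'^F/K)|,$$
and put
$$N_r(E,X)=|\{F\in S(X):d_2(E^F/K)=r\}|,\qquad T_r(E,X)=|\{F\in S(X):t(F)=r\}|.$$
An integer $r\ge0$ is \textbf{admissible} if $r\equiv d_2(E^F/K)\pmod 2$ for some $F$.
\end{definition}

Extending a method of Mazur and Rubin \cite{MR}, Klagsbrun proved that $N_r(E,X)\gg_r X/\log X$ for each admissible $r$ \cite[Theorem 1.1]{K}. Smith has since shown that $N_r(E,X)\gg_r X$ \cite[Theorem 2.14]{Sm1}; for other curves over $\Q$ see \cite{Sm2} and \cite{PT}. Ranks of size $\sqrt{\log\log X}$ are governed by the Gaussian laws of Xiong \cite{X} and of Klagsbrun and Lemke Oliver \cite{KLO}. Kane and Klagsbrun \cite{KK} found the distribution of the $\phi$-Selmer rank over $\Q$ for each fixed value of $t(F)$, and \cite[Theorem 2.6]{Sm1} and \cite{KS} compare Selmer groups with Tamagawa ratios through their moments.

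These results do not count the twists of a given rank as large as a power of $\log X$, although the only evident limit on the rank is $(2+o(1))\log X/\log\log X$. Our first theorem reaches this order of magnitude.

\begin{theorem}\label{lower}
Fix $\eps>0$. As $X\to\infty$,
$$N_r(E,X)\ge(1-o(1))\,T_r(E,X)$$
uniformly for all admissible $r$ with $0\le r\le(1-\eps)\log X/\log\log X$.
\end{theorem}

For large $X$ we have $T_r(E,X)=0$ when $r>(1+\eps)\log X/\log\log X$, so the theorem covers essentially every $r$ for which the inequality has content. The right side has the following size.

\begin{theorem}\label{size}
Let $r$ be as in Theorem \ref{lower}.
\begin{enumerate}[(i)]
\item If $r=O(\log\log X)$, and $z\ge1$ is defined by $z-z^{-1}=4r/\log\log X$, then
$$T_r(E,X)\asymp\frac{X(\log X)^{(z+z^{-1}-2)/4}}{z^r\sqrt{\log\log X}}.$$
\item If $r/\log\log X\to\infty$, then $T_r(E,X)$ satisfies the asymptotic formula (\ref{Tasym}) below, and
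$$T_r(E,X)=X\left(\frac1r\log\Big(2+\frac{\log X}{r\log r}\Big)\right)^{r}e^{O(r)}.$$
\end{enumerate}
\end{theorem}

In the second range we can show that Theorem \ref{lower} accounts for almost all twists of rank $r$, except possibly for those in a set described by ramification at very small primes.

\begin{theorem}\label{asym}
For each $\eps>0$ there are $\delta,\nu>0$ with the following property. Call $F\in S(X)$ \textbf{regular} if at most $r^\delta+\log\log X$ primes of norm at most $r^\nu$ both split in $M$ and ramify in $F$. Let $X\to\infty$, and let $r=r(X)$ be admissible with
\begin{equation}\label{range}
\frac r{\log\log X}\to\infty,\qquad r\le(1-\eps)\frac{\log X}{\log\log X}.
\end{equation}
Then, for every fixed $B$,
$$|\{F\in S(X)\text{ regular}:d_2(E^F/K)=r\}|=\big(1+O((\log X)^{-B})\big)\,T_r(E,X).$$
\end{theorem}

\begin{corollary}\label{cor}
If $r$ is admissible and $r\sim\alpha\log X/\log\log X$ with $0<\alpha<1$, then $N_r(E,X)\ge X^{1-\alpha+o(1)}$, and exactly $X^{1-\alpha+o(1)}$ of these twists are regular. Each admissible $r$ is attained by some $F$ whose conductor has norm at most $r^{(1+o(1))r}$ as $r\to\infty$.
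\end{corollary}

We expect that $N_r(E,X)\sim T_r(E,X)$ throughout (\ref{range}), but we do not prove this. Proposition \ref{barrier} shows what is missing. Even the bound $N_r(E,X)\ll T_r(E,X)$ would imply that the matrix of quadratic residue symbols attached to the first $k$ primes of a certain Chebotarev class has rank $\gg k$ over $\Ft$. We do not know how to prove that, even under the generalized Riemann hypothesis.

\subsection{Layout}
Section \ref{selmer} collects the facts about descent that we need. Section \ref{chars} contains the estimates for character sums, including a large sieve with high powers of the kind used by Linnik \cite{Lin}. We make no use of the zero-free half-planes announced in \cite{OAI} and \cite{Liu}. In Section \ref{tam} we evaluate $T_r(E,X)$ by the two-variable saddle point method of Hildebrand and Tenenbaum \cite{HT}.

The main difficulty in Theorem \ref{asym} is that $T_{r-2}(E,X)$ can exceed $T_r(E,X)$ by a factor of about $r^2$. Twists whose rank exceeds $t(F)$ by $2j$ must therefore be shown to have probability well below $r^{-2j}$, for all $j$ at once. Sections \ref{exc} and \ref{up} prove the two estimates that do this. The second adds one prime at a time, as in \cite{SD} and \cite{KMR}, but bounds large deviations of the resulting process. The theorems are deduced in Section \ref{proofs}, and Section \ref{irreg} discusses irregular twists. The range $r=O(\log\log X)$ needs a different and more familiar argument, which is given in Appendix \ref{app}.

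We write $L=\log\log X$, $\N$ for the absolute norm, and $\omega$ for the number of prime factors. We always take $X$ to be large and $\eps<1$. Implied constants, and the positive constants $c$ and $C$, may depend on $E$, $K$ and $\eps$.

\section{The Selmer Groups of a Twist}\label{selmer}

\subsection{Background}
Choose a model $y^2=x(x^2+ax+b)$ with $a,b\in\mathcal O_K$, and set $\Delta=a^2-4b$ and $\Delta'=b$. Then $M=K(\sqrt\Delta)$ and $M'=K(E'[2])=K(\sqrt{\Delta'})$. By \cite[Lemma 4.1]{K}, our hypothesis says that these are distinct quadratic extensions of $K$.

Let $\Sigma$ be a finite set of places containing those above $2\Delta\Delta'\infty$, such that the ring of $\Sigma$-integers has class number one. From now on ideals are prime to $\Sigma$. Put $\cK=K^\times/(K^\times)^2$ and $\cK_v=K_v^\times/(K_v^\times)^2$. For $e\in\cK$, let $\n(e)$ be the product of the primes outside $\Sigma$ at which $e$ has odd valuation, and let $|e|=\N\n(e)$. Let $\chi_e$ be the character of $K(\sqrt e)/K$, taken to be zero at the primes dividing $\n(e)$. The finite group $U=\{e:|e|=1\}$ contains $\Delta$ and $\Delta'$.

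The sequence $0\to E[\phi]\to E[2]\to E'[\hat\phi]\to0$ is unchanged by twisting, and gives an exact sequence
$$\cK\xrightarrow{\ \iota\ }H^1(K,E[2])\xrightarrow{\ \phi\ }\cK$$
together with its local analogues. For $d\in\cK_v$, let $\cL_v(d)\subset H^1(K_v,E[2])$ be the Kummer image of $E^d(K_v)$. Then $\cL'_v(d)=\iota^{-1}\cL_v(d)$ and $\cL''_v(d)=\phi\cL_v(d)$ are the local conditions defining $\Sel_\phi$ and $\Sel_{\hat\phi}$ \cite[Section 3]{K}. If $\p\notin\Sigma$ and $d$ is unramified, all three groups are the unramified subgroups. If $d$ is ramified, they are the images of the rational 2-torsion \cite[Lemmas 2.6 and 3.7]{K}. This gives the following table, which also defines four sets of primes and an additive function $g$.
\begin{equation}\label{table}
\begin{array}{c|cc|cc|c}
\p&\chi_\Delta(\p)&\chi_{\Delta'}(\p)&\cL'_\p(d)&\cL''_\p(d)&g(\p)\\ \hline
\cA&-1&1&\cK_\p&\text{trivial}&1\\
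\cB&1&-1&\text{trivial}&\cK_\p&-1\\
\cC&1&1&\text{a ramified line}&\langle d\vartheta_\p\rangle&0\\
\cD&-1&-1&\text{unramified}&\text{unramified}&0
\end{array}
\end{equation}
Here $\vartheta_\p\in K_\p$ is a root of $x^2+ax+b$. We call the primes of $\cB\cup\cC$ \textbf{split}.

\begin{lemma}\label{ranks}
Let $s(F)=\dim\Sel_{\hat\phi}(E'^F/K)/\langle\Delta'\rangle$. Then $d_2(E^F/K)\equiv t(F)\pmod2$ and
$$t(F)+s(F)\le d_2(E^F/K)\le t(F)+2s(F).$$
\end{lemma}
\begin{proof}
The congruence is due to Dokchitser and Dokchitser \cite{DD}; see \cite[Theorem 3.6]{K}. There is an exact sequence $0\to\langle\Delta\rangle\to\Sel_\phi\to\Sel_2\to\Sel_{\hat\phi}$ \cite[Theorem 3.1]{K}, in which $\dim\Sel_\phi=t(F)+s(F)+1$. The image of the last map contains the image $\Delta'$ of the point $(0,0)$, so its dimension lies between $1$ and $s(F)+1$.
\end{proof}

\subsection{Parametrizing the Twists}
Let $H=\prod_{v\in\Sigma}\cK_v$ and $\Gamma=\mathrm{Hom}(U,\pm1)=\mathrm{Gal}(K(\sqrt U)/K)$. An ideal $\n$ has a class $[\n]\in\Gamma$ given by $u\mapsto\chi_u(\n)$, and $h\in H$ has a class $[h]$ given by $u\mapsto\prod_{v\in\Sigma}(u,h_v)_v$. Since the $\Sigma$-class number is one, $U$ injects into $H$. As $|H|=|U|^2$, Hilbert reciprocity shows that $U$ is the kernel of the surjection $h\mapsto[h]$. It follows that $d\mapsto((d)_{v\in\Sigma},\n(d))$ is a bijection from $\cK$ to the set of pairs $(h,\n)$ with $\n$ squarefree and $[\n]=[h]$.

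We identify $F=K(\sqrt d)$ with its pair, and ignore the single class $d=1$. The conductor of $F$ has norm $q(h)\N\n$, where $q(h)\ge1$ depends only on $h$. Cassels' formula $t(F)=\sum_v(\dim\cL'_v(d)-1)$ (see \cite{Cas} and \cite[Theorem 3.5]{K}) and (\ref{table}) give
$$t(F)=\tau(h)+g(\n),\qquad\text{where }\tau(h)=\sum_{v\in\Sigma}(\dim\cL'_v(h_v)-1).$$
Note that $(-1)^{g(\n)}=\chi_{\Delta\Delta'}(\n)$. Let $H_r$ be the set of $h$ with $[h](\Delta\Delta')=(-1)^{r-\tau(h)}$. By Lemma \ref{ranks}, $r$ is admissible exactly when $H_r$ is non-empty. If $R(k,x,\gamma)$ denotes the number of squarefree $\n$ with $g(\n)=k$, $\N\n<x$ and $[\n]=\gamma$, then
\begin{equation}\label{TR}
T_r(E,X)=\sum_{h\in H_r}R\big(r-\tau(h),\,X/q(h),\,[h]\big).
\end{equation}

\subsection{Changing One Local Condition}
Any family of classes $d_v\in\cK_v$, almost all unramified, defines a Selmer group $V\subset H^1(K,E[2])$ by the conditions $\cL_v(d_v)$. The family need not come from an element of $\cK$. Put $V'=\iota^{-1}V$ and $V''=\phi V$, so that $\dim V\le\dim V'+\dim V''$. The following is the basic observation of Mazur and Rubin.

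\begin{lemma}\label{oneprime}
Let $\tilde V$ be obtained from $V$ by replacing an unramified class $d_\p$ with a ramified one at a single prime $\p\notin\Sigma$.
\begin{enumerate}[(i)]
\item $|\dim\tilde V-\dim V|$ is at most $2$, and at most $1$ if $\p$ is not split. If $\dim\tilde V>\dim V$, then every element of $V''$ is a square at $\p$.
\item If $\p\notin\cA$, then $\dim\tilde V'\le\dim V'+1$, with equality only if every element of $V'$ is a square at $\p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=\dim E(K_\p)[2]\in\{1,2\}$. Each $\cL_v(d_v)$ is its own orthogonal complement. By Poitou--Tate duality, the Selmer group with no condition at $\p$ therefore has an $n$-dimensional image in $H^1(K_\p,E[2])$; compare \cite[Lemma 3.2]{MR}. This image contains the images of $V$ and $\tilde V$, which meet trivially by \cite[Lemma 2.5]{K}. Restriction to $\p$ has the same kernel on $V$ and $\tilde V$. So the dimensions differ by at most $n$, and if $V$ has non-zero image then $\dim\tilde V-\dim V\le(n-1)-1\le0$. This proves (i).

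For (ii), restriction to $\p$ has the same kernel on $V'$ and $\tilde V'$, and the image of $\tilde V'$ has dimension at most one by (\ref{table}).
\end{proof}

In particular $d_2(E^F/K)\le2\omega(\n)+O(1)$, while $t(F)\le\omega(\n)+O(1)$. Since $\omega(\n)\le(1+o(1))\log X/L$ on $S(X)$, these give the limits on $r$ quoted in the introduction. We will also often use the bound
\begin{equation}\label{harm}
\sum_{\substack{\n\text{ squarefree}\\ \N\n\le X,\ \omega(\n)=k}}\frac1{\N\n}\le\frac{(L+O(1))^k}{k!}\le\Big(\frac{3L}k\Big)^k.
\end{equation}

\section{Character Sums}\label{chars}

We need the following special case of \cite[Theorem 1.1]{TZ}.

\begin{theorem}[Thorner, Zaman]\label{cheb}
Let $\Omega/K$ be a non-trivial abelian extension of bounded degree, with absolute discriminant $D$. If $\log x\ge C\log D$, then the number of primes of norm at most $x$ with a given Frobenius element is
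$$\frac{\mathrm{Li}(x)-\theta_1\mathrm{Li}(x^\beta)}{[\Omega:K]}\Big(1+O\big(e^{-c\log x/\log D}+e^{-c\sqrt{\log x}}\big)\Big).$$
Here $\theta_1=\pm1$ if $\zeta_\Omega$ has a Landau--Siegel zero $\beta$, and $\theta_1=0$ otherwise.
\end{theorem}

The numerator has derivative $(1-\theta_1x^{\beta-1})/\log x$. So if $\log P/\log D$ exceeds a large constant, the number of these primes with norm in $(P,2P]$ is
\begin{equation}\label{dyadic}
\gg\min\{1,(1-\beta)\log P\}\,\frac P{\log P},
\end{equation}
where the minimum is read as $1$ if there is no such zero.

We also use two classical facts about real zeros. By the Landau--Page theorem, for $Z\ge2$ at most one $e\neq 1$ with $|e|\le Z$ has a real zero of $L(s,\chi_e)$ exceeding $1-c/\log Z$; this is \cite[Lemma 3]{St} applied to biquadratic extensions of $K$. By Siegel's theorem for Hecke characters \cite{Fog}, any real zero $\beta$ of $L(s,\chi_e)$ satisfies $1-\beta\gg_\eta|e|^{-\eta}$ for every $\eta>0$.

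\begin{lemma}\label{large}
There is a constant $C$ with the following property. Let $m$ be a positive integer, $0<\eta\le1$ and $|b_\p|\le1$. Suppose that $P^m\ge Z^4$ and $P\ge(Cm/\eta^2)^4$. Then at most $(Cm/\eta^2)^m$ classes $e$ with $|e|\le Z$ satisfy
$$\Big|\sum_{\N\p\le P}b_\p\chi_e(\p)\Big|\ge\eta P.$$
\end{lemma}
\begin{proof}
Put $x=P^m$. The $m$-th power of the sum is $\sum_{\N\mathfrak a\le x}c(\mathfrak a)\chi_e(\mathfrak a)$, where $\sum|c(\mathfrak a)|^2\le m!\,([K:\Q]P)^m$. The sum $\sum_{\mathfrak a}\chi_e(\mathfrak a)\chi_{e'}(\mathfrak a)\exp(-\N\mathfrak a/x)$ is $O(x)$ if $e=e'$. Otherwise it is the sum of a non-principal character whose modulus has norm $O(Z^2)$, and Mellin inversion with the convexity bound on the line $\mathrm{Re}\,s=1/2$ shows that it is $O(Zx^{1/2})$.

Suppose that $n$ classes satisfy the inequality. Add the corresponding $m$-th powers, after multiplying them by constants of modulus one that make them positive, and apply Cauchy--Schwarz in $\mathfrak a$. This gives
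$$n^2\eta^{2m}x^2\le(C_0m)^m\,x\,(nx+n^2Zx^{1/2})$$
for a constant $C_0$. Take $C=2C_0$. Then $(C_0m)^mZx^{-1/2}\le(C_0m)^mP^{-m/4}\le\eta^{2m}/2$, and so $n\le2(C_0m/\eta^2)^m$.
\end{proof}

\section{Counting Twists with a Given Tamagawa Ratio}\label{tam}

In Sections \ref{tam}--\ref{up} we assume (\ref{range}). For $z,Y>0$ put
$$\sigma=1+1/Y,\qquad w_\p=z^{g(\p)}\N\p^{-\sigma},\qquad G=\prod_\p(1+w_\p),\qquad\cM=X^\sigma z^{-r}G.$$
Give a squarefree ideal $\n$ the probability $\PP(\n)=z^{g(\n)}\N\n^{-\sigma}/G$. The events $\p\mid\n$ are then independent, with probability $w_\p/(1+w_\p)$ and variance $v_\p=w_\p/(1+w_\p)^2$. Counting is converted into probability by the inequality
\begin{equation}\label{rankin}
1\le\cM\,z^{r-g(\n)}\,\PP(\n)\qquad\text{for }\N\n\le X.
\end{equation}

\begin{lemma}\label{saddle}
We can choose $z$ and $Y$ so that $\EE\,g(\n)=r$ and $\EE\log\N\n=\log X$. Writing $\Lambda=\log(2+Y/\log z)$, we then have
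$$z\to\infty,\qquad zY\asymp\log X,\qquad\log z\le L\ll Y,\qquad r\asymp z\Lambda,\qquad z\ll r\ll zL.$$
\end{lemma}
\begin{proof}
Let $\kappa\in(0,1)$ be a small constant, and let $\kappa\log r\le Y\le\log X$. As $\EE g$ increases with $z$ from $-\infty$ to $\infty$, there is a unique $z$ with $\EE g=r$, and it depends continuously on $Y$. Since $r\le z\sum\N\p^{-\sigma}\ll zL$, we have $z\to\infty$. The expected number of prime factors outside $\cA$ is therefore $O(L)=o(r)$, and
\begin{equation}\label{mass}
\sum_{\p\in\cA}\frac{w_\p}{1+w_\p}\sim r.
\end{equation}
So at most $3r$ primes of $\cA$ have $w_\p\ge1$. Since $\cA$ has density $1/4$, this gives $z<P_0^\sigma$ with $P_0=20r\log r$. Hence $\log z\le\kappa'Y$, where $\kappa'=3/\kappa$.

Consider those $\lambda_j=2^{-j}\kappa'Y$, $j\ge0$, that are at least $\log z$. There are $\asymp\Lambda$ of them, and
\begin{equation}\label{blocks}
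v_\p\asymp\frac{w_\p}{1+w_\p}\asymp\frac z{\N\p}\qquad\text{for }\p\in\cA,\quad\lambda_j<\log\N\p\le2\lambda_j.
\end{equation}
Thus $r\gg z\Lambda$. Conversely, (\ref{mass}) gives $r\ll z+z\sum_{\N\p>z}\N\p^{-\sigma}\ll z\Lambda$. We also have
\begin{equation}\label{moments}
\sum_\p w_\p(\log\N\p)^i\ll zY^i\qquad(i=1,2,3),
\end{equation}
and with the case $j=0$ of (\ref{blocks}) this gives $\EE\log\N\n\asymp zY$. In particular $\EE\log\N\n>\log X$ when $Y=\log X$.

Now take $Y=\kappa\log r$. In this paragraph the implied constants are independent of $\kappa$. Keeping only the primes with $P_0<\N\p\le P_0^2$ in (\ref{mass}) gives $r\gg zYP_0^{-1/Y}/\log r$. Let $P_1=r^{1+\eps/2}$. The primes of norm greater than $P_1$ contribute
$$\ll zYP_1^{-1/Y}\ll(P_0/P_1)^{1/Y}r\log r\le e^{-\eps/(3\kappa)}r\log r$$
to $\EE\log\N\n$, and the others contribute at most $(1+o(1))r\log P_1$. If $\kappa$ is small in terms of $\eps$, we get $\EE\log\N\n<(1+\eps)r\log r\le\log X$.

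The intermediate value theorem now supplies $Y$. From $\log X\asymp zY\le Ye^{\kappa'Y}$ we get $Y\gg L$, and then $z\le\log X$.
\end{proof}

We fix this choice of $z$ and $Y$, and let $Q$ be the covariance matrix of $(g(\n),\log\N\n)$.

\begin{proposition}\label{llt}
We have $\det Q\asymp rzY^2$ and
\begin{equation}\label{Tasym}
T_r(E,X)\sim\frac{\cM}{\pi|U|\sqrt{\det Q}}\sum_{h\in H_r}\frac{z^{\tau(h)}}{q(h)}.
\end{equation}
In particular $T_r(E,X)=\cM(\log X)^{O(1)}$.
\end{proposition}
\begin{proof}
Let $k=r+O(1)$, $x\asymp X$ and $\gamma(\Delta\Delta')=(-1)^k$. For a function $f$ on the real line, put
$$I(f)=\EE\big[\mathbf 1_{g(\n)=k}\,\mathbf 1_{[\n]=\gamma}\,f(\log\N\n-\log x)\big].$$
Then $R(k,x,\gamma)=Gz^{-k}x^\sigma I(f_\sigma)$, where $f_\sigma(y)=e^{\sigma y}\mathbf 1_{y<0}$. We will show that
\begin{equation}\label{If}
\pi|U|\sqrt{\det Q}\;I(f)\to\int f
\end{equation}
for each fixed continuous integrable $f$ whose Fourier transform $\hat f(\xi)=\int f(y)e^{-i\xi y}dy$ is supported in some interval $[-\Xi,\Xi]$. This suffices. Indeed $\sigma\to1$, so $f_{1+\eta}\le f_\sigma\le f_1$ for any fixed $\eta>0$, and these two functions have minorants and majorants of the above kind arbitrarily close to them in $L^1$. Thus $\pi|U|\sqrt{\det Q}\,I(f_\sigma)\to1$, and (\ref{Tasym}) follows from (\ref{TR}).

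Let $\varphi_u(\theta,\xi)=\EE[\chi_u(\n)e^{i\theta g(\n)}\N\n^{i\xi}]$. By Fourier inversion,
$$I(f)=\frac1{4\pi^2|U|}\sum_{u\in U}\gamma(u)\int_{-\pi}^\pi\int_{-\Xi}^\Xi\hat f(\xi)\varphi_u(\theta,\xi)e^{-ik\theta}x^{-i\xi}\,d\xi\,d\theta,$$
and by independence,
$$|\varphi_u(\theta,\xi)|\le\exp\Big(-\sum_\p v_\p\big(1-\chi_u(\p)\cos(\theta g(\p)+\xi\log\N\p)\big)\Big).$$
The substitution $\theta\mapsto\theta+\pi$ shows that $u$ and $u\Delta\Delta'$ contribute equally to $I(f)$.

For $|\theta|\le\pi$, $|\xi|\le\Xi$, $\gamma'\in\Gamma$ and $\lambda$ large in terms of $\Xi$, we have
\begin{equation}\label{cos}
\sum_{\substack{[\p]=\gamma'\\ \lambda<\log\N\p\le2\lambda}}\frac{1-\cos(\theta+\xi\log\N\p)}{\N\p}\gg\min\{1,\theta^2+\xi^2\lambda^2\}.
\end{equation}
This follows from Chebotarev's theorem, because $1-\cos(\theta+\xi y)$ is bounded below by a constant multiple of the right side on a union of subintervals of $[\lambda,2\lambda]$, each of length $\gg1$, whose total length is $\gg\lambda$.

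Suppose that $u\notin\langle\Delta,\Delta'\rangle$. Then $\chi_u$ takes both signs on the classes that make up $\cA$. Applying (\ref{cos}) with $\theta$ or $\theta\pm\pi$ to each of the ranges in (\ref{blocks}) gives $|\varphi_u|\le e^{-cr}$. This is smaller than any power of $1/\log X$.

For $u=1$ and $u=\Delta'$ we have $\chi_u=1$ on $\cA$, and the same ranges give
\begin{equation}\label{dom}
\sum_{\p\in\cA}v_\p\big(1-\cos(\theta+\xi\log\N\p)\big)\gg r\theta^2+z\sum_j\min\{1,\xi^2\lambda_j^2\}.
\end{equation}
If $|\xi|\le1/Y$, the last term is $\gg zY^2\xi^2$. If $1/Y<|\xi|\le\Xi$, the number of $j$ with $|\xi|\lambda_j\ge1$ is at least $\max\{1,\log(|\xi|Y)-\log\log z-O(1)\}$, so the last term is $\gg\sqrt z\log(2|\xi|Y)$. The range $|\xi|>1/Y$ therefore contributes
$$\ll\frac1{\sqrt r\,Y}\int_1^\infty(2y)^{-c\sqrt z}dy=o\Big(\frac1{\sqrt{rz}\,Y}\Big).$$
Letting $(\theta,\xi)\to0$ in (\ref{dom}), and using (\ref{mass}) and (\ref{moments}) for the upper bound, we see that the quadratic form $Q$ satisfies $Q(\theta,\xi)\asymp r\theta^2+zY^2\xi^2$. This gives the size of $\det Q$.

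On $|\xi|\le1/Y$, (\ref{dom}) bounds the integrand by $O(e^{-cQ(\theta,\xi)})$. For $u=\Delta'$ the primes of $\cD$ supply a further factor $\exp(-\sum_{\p\in\cD}v_\p(1+\cos(\xi\log\N\p)))$. This tends to zero uniformly, by (\ref{cos}) with $\theta=\pi$ summed over dyadic $\lambda\le Y$. For $u=1$ and bounded $Q(\theta,\xi)$ we have
$$\sum_\p v_\p|\theta g(\p)+\xi\log\N\p|^3\ll r|\theta|^3+zY^3|\xi|^3\ll z^{-1/2}.$$
Lyapunov's theorem then gives $\varphi_1(\theta,\xi)e^{-ik\theta}x^{-i\xi}=e^{-Q(\theta,\xi)/2}+o(1)$. So $u=1$ and $u=\Delta\Delta'$ each contribute $(\hat f(0)+o(1))/(2\pi|U|\sqrt{\det Q})$, which proves (\ref{If}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}(ii)]
We have $X^\sigma=Xe^{O(z)}$ and $0\le\log G\ll z+z\sum_{\N\p>z}\N\p^{-\sigma}\ll r$. Hence $T_r(E,X)=Xz^{-r}e^{O(r)}=X(\Lambda/r)^re^{O(r)}$. Let $\varrho=\log X/(r\log r)$. By Lemma \ref{saddle}, $Y/\log z\asymp\varrho\Lambda\log r/\log z$ and $1\ll\log r/\log z\ll\Lambda$. Thus $\varrho\ll Y/\log z\ll\varrho\Lambda^2$, which gives $\Lambda\asymp\log(2+\varrho)$.
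\end{proof}

\section{Exceptional Elements of the $\hat\phi$-Selmer Group}\label{exc}

Call $e\in\cK$ a \textbf{candidate} if $e\notin\langle\Delta'\rangle$, $|e|\le X$, and every prime dividing $\n(e)$ is split. By (\ref{table}), if $F\in S(X)$ and $e\in\Sel_{\hat\phi}(E'^F/K)-\langle\Delta'\rangle$, then $e$ is a candidate and
\begin{equation}\label{event}
\n(e)\mid\n,\qquad\chi_e(\p)=1\text{ for all }\p\in\cA\text{ dividing }\n.
\end{equation}
Split primes have $w_\p\le1/\N\p$. So for a given candidate $e$, the probability of (\ref{event}) is at most
\begin{equation}\label{prob}
\frac{\exp(-\Psi(e))}{|e|},\qquad\text{where }\Psi(e)=\sum_{\p\in\cA,\ \chi_e(\p)=-1}\frac{w_\p}{1+w_\p}.
\end{equation}
Call a candidate \textbf{exceptional} if $\Psi(e)<z^{1/2}L$. Summing (\ref{prob}) gives
\begin{equation}\label{good}
\PP\big(\text{(\ref{event}) holds for some non-exceptional candidate}\big)\ll\exp(-z^{1/2}L)\log X.
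\end{equation}

\begin{lemma}\label{exceptional}
Let $\cE(Z)$ be the number of exceptional $e$ with $|e|\le Z$. For every fixed $B$ we have $\cE((\log X)^B)=0$ once $X$ is large, and
$$\cE(Z)\le\exp\Big(C+\frac{C\log Z\log\log Z}{L^2}\Big)\qquad(3\le Z\le X).$$
Consequently $\sum_{e\text{ exceptional}}|e|^{-1/2}\ll_B(\log X)^{-B}$ for every $B$.
\end{lemma}
\begin{proof}
We test $e$ on the intervals $(P,2P]$, where $P$ is a power of two with $\lambda\le\log P\le\lambda'$, and
$$(\lambda,\lambda')=\begin{cases}(Y^{1/2},\,Y)&\text{if }z\le(\log X)^{1/2},\\ (YL/100,\,YL/50)&\text{if }z>(\log X)^{1/2}.\end{cases}$$
By Lemma \ref{saddle}, $\lambda\gg(\log X)^{1/4}$ in the first case. In both cases $\lambda\gg L^2$, $\lambda'\le\lambda^2$, and $w_\p\le1$ on these intervals.

Suppose that each interval contains at least $\mu P/\log P$ primes of $\cA$ with $\chi_e(\p)=-1$. In the first case this gives $\Psi(e)\gg\mu zL$. In the second, $\N\p^{-1/Y}\gg(\log X)^{-1/50}\ge z^{-1/25}$, so $\Psi(e)\gg\mu z^{24/25}$. Hence $e$ is not exceptional if $\mu\gg1$, and in the second case $\mu\gg(\log X)^{-1/10}$ is enough.

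Let $\log|e|\le c\lambda$, with $c$ small. Since $e\notin\langle\Delta'\rangle$, some element of the Galois group of $\Omega=MM'(\sqrt e)$ is trivial on $M'$ and non-trivial on both $M$ and $K(\sqrt e)$. We apply (\ref{dyadic}) to this element. If $e$ is exceptional, $\zeta_\Omega$ must have a real zero $\beta>1-1/\lambda$. As $\lambda\to\infty$, it is not a zero of $\zeta_{MM'}$, so it is a zero of $L(s,\chi_{eu})$ for some $u\in\langle\Delta,\Delta'\rangle$. The Landau--Page theorem now gives $\cE(\exp(c\lambda))\le4$.

If $|e|\le(\log X)^B$, Siegel's theorem gives $1-\beta\gg_B(\log X)^{-1/10}$. In the first case this contradicts $\beta>1-1/\lambda$. In the second it allows $\mu\gg_B(\log X)^{-1/10}$. So $e$ is not exceptional.

Finally let $c\lambda<\log Z\le\log X$. If $e$ is exceptional, some interval fails the condition with $\mu=1/16$. Since $\cA$ has density $1/4$ and $\chi_e$ does not vanish on $\cA$, the sum of $\chi_e(\p)$ over the primes of $\cA$ in that interval is at least $P/(9\log P)$. Apply Lemma \ref{large} with $2P$ in place of $P$, $\eta=1/(18\log P)$ and $m=\lceil4\log Z/\lambda\rceil$. We have $Cm/\eta^2\ll(\log Z)^5$ and $\log P\gg L^2$, so the hypotheses hold. There are $O(\lambda^2)$ intervals, and therefore $\cE(Z)\le(\log Z)^{O(\log Z/\lambda)}$, as required.

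The bound on $\cE(Z)$ implies $\cE(Z)\ll Z^{1/4}$, and the last assertion follows by partial summation.
\end{proof}

Call a set of twists \textbf{negligible} if its size is $O_B(\cM(\log X)^{-B})$ for every $B$. By Proposition \ref{llt}, replacing $\cM$ with $T_r(E,X)$ gives the same notion.

\begin{proposition}\label{typical}
Apart from a negligible set, every $F\in S(X)$ with $t(F)=r$ has $d_2(E^F/K)=r$ and is regular, for any fixed $\delta$ and $\nu$.
\end{proposition}
\begin{proof}
For these twists $z^{r-g(\n)}=z^{\tau(h)}\le(\log X)^{O(1)}$. By (\ref{rankin}) it suffices to show that the ideals $\n$ for which the conclusion can fail have probability $O_B((\log X)^{-B})$. If $d_2(E^F/K)\ne r$, then $s(F)\ge1$ by Lemma \ref{ranks}, so (\ref{event}) holds for some candidate. Now apply (\ref{good}) to the non-exceptional candidates, and (\ref{prob}) and Lemma \ref{exceptional} to the exceptional ones. If $F$ is not regular, then $\n$ has at least $n=\lceil L/2\rceil$ split prime factors of norm at most $r^\nu$. This has probability at most $(\log L+O_\nu(1))^n/n!$, which is small enough.
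\end{proof}

\section{Twisting at Primes Outside $\cA$}\label{up}

We now show that primes outside $\cA$ very rarely build up a large Selmer group, unless they are small and split.

Let $\m=\p_1\cdots\p_k$ be a squarefree ideal with no prime factor in $\cA$. We list its factors by increasing norm, breaking ties in a fixed way. Choose $h\in H$ and, at each $\p_i$, one of the two ramified classes in $\cK_{\p_i}$. After fixing a uniformizer at every prime, we can record the latter choices by a vector in $\{0,1\}^k$. Let $V_i$ be the Selmer group defined by $h$ on $\Sigma$, by the chosen classes at $\p_1,\dots,\p_i$, and by unramified classes elsewhere. Let $\rho(\m)$ be the maximum of $\dim V_k$ over all choices. By Lemma \ref{oneprime}, $\rho(\m)\le2k+O(1)$.

Call a prime \textbf{large} if its norm exceeds $r^\nu$. Let $k_1(\m)$ be the number of split prime factors of $\m$ that are not large.

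\begin{proposition}\label{rare}
For each $\delta\in(0,1)$ there is a $\nu$ such that, for large $X$ and all $k\ge z^{3\delta}L$,
$$\sum_{\substack{\N\m\le X,\ \omega(\m)=k\\ \rho(\m)>2k_1(\m)+\delta k}}\frac1{\N\m}\le r^{-3k}.$$
\end{proposition}
\begin{proof}
If $k>r^5$ this follows from (\ref{harm}), so assume that $k\le r^5$. Put
$$j=\lfloor\delta k/6\rfloor,\qquad\eta=r^{-42/\delta},\qquad\nu_0=84/\delta+6,\qquad\nu=32\nu_0.$$
Note that $k/L\to\infty$ and $\log r\le L\le r$.

\emph{Step 1: many primes split completely in large fields.} Let $\m$ occur in the sum, and choose local data with $\dim V_k=\rho(\m)$. Put $n_0=k_1(\m)+\dim U+j$. Then $\dim V_k\ge2n_0+3j+2$, while $V'_0,V''_0\subset U$. We claim that there is a set $I$ of $j$ indices such that, with either $W_i=V'_{i-1}$ for all $i\in I$ or $W_i=V''_{i-1}$ for all $i\in I$,
\begin{equation}\label{steps}
\dim W_i\ge n_0\quad\text{and every element of $W_i$ is a square at $\p_i$}\qquad(i\in I).
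\end{equation}
If some $V'_i$ has dimension at least $n_0+j$, this follows from Lemma \ref{oneprime}(ii). Otherwise $\dim V''_i\ge\dim V_i-n_0-j$ for all $i$. The sequence $\dim V_i$ starts below $2n_0+j$ and rises by at most two at each step. So it rises at least $j$ times from a value of at least $2n_0+j$, and Lemma \ref{oneprime}(i) proves the claim.

By (\ref{table}), for $e\in W_i$ the ideal $\n(e)$ is a product of split primes among $\p_1,\dots,\p_{i-1}$. The elements for which it has no large factor form a subgroup of dimension at most $n_0-j$. So there are $j$ large primes at which the valuations modulo two of a uniformly random $e\in W_i$ are independent and uniform. In particular $\p_i$ is large. Call $e$ \textbf{heavy} if $\n(e)$ has at least $j/4$ large prime factors. By Hoeffding's inequality, all but a proportion $\exp(-j/8)$ of $W_i$ is heavy.

\emph{Step 2: removing biased characters.} Call $e$ \textbf{biased} if there is a power of two $P\in[r^\nu/2,X]$ with
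$$|e|\le(2P)^k\qquad\text{and}\qquad\Big|\sum_{P<\N\p\le2P}\chi_e(\p)\Big|\ge\frac{\eta P}{\log P}.$$
Fix $P$ and $1\le Z\le(2P)^k$. Apply Lemma \ref{large} with $2P$ and $\eta_1=\eta/(2\log P)$ in place of $P$ and $\eta$, and with $m=1+\lfloor4\log Z/\log2P\rfloor\le5r^5$. Its hypotheses hold, since
$$Cm/\eta_1^2\le r^{\nu_0}(\log P)^2\le P^{1/16}.$$
So at most $r^{\nu_0}(\log P)^2Z^{1/4}$ classes with $|e|\le Z$ are biased at this $P$. The same bound then holds for larger $Z$. Summing over $P$, we find at most $(\log X)^{\nu_0+4}Z^{1/4}$ biased classes with $|e|\le Z$.

A heavy class has $|e|\ge r^{\nu j/4}$. Hence the sum of $1/\N\m$ over those $\m$ that are divisible by $\n(e)$ for some heavy biased $e$ is
$$\ll\log X\sum_{e\text{ heavy and biased}}\frac1{|e|}\ll(\log X)^{\nu_0+5}r^{-3\nu j/16}\le r^{-4k}.$$

\emph{Step 3: the remaining ideals.} Fix $h$, the vector in $\{0,1\}^k$, the set $I$, and the choice between $V'$ and $V''$. There are $O(4^k)$ possibilities. The group $W_i$ is now determined by $\p_1,\dots,\p_{i-1}$. By Steps 1 and 2 we need only consider those $\p_1,\dots,\p_{i-1}$ for which at most a proportion $\exp(-j/8)$ of $W_i$ is biased.

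If $\N\p_i\in(P,2P]$, then every $e\in W_i$ has $|e|\le(2P)^k$. The average of $\chi_e(\p)$ over $e\in W_i$ is non-negative for every $\p$, and equals $1$ if every element of $W_i$ is a square at $\p$. So for $i\in I$ the number of choices for $\p_i$ in this interval that satisfy (\ref{steps}) is at most
$$\frac1{|W_i|}\sum_{e\in W_i}\sum_{P<\N\p\le2P}\chi_e(\p)\ll\big(\exp(-j/8)+\eta\big)\frac P{\log P}\ll\frac{\eta P}{\log P}.$$
The last step uses $j/\log r\to\infty$. Thus, whatever the earlier primes are, the sum of $1/\N\p_i$ is $O(\eta L)$ for $i\in I$. It is trivially $O(L)$ for $i\notin I$. Summing over $\p_k,\p_{k-1},\dots,\p_1$ in turn, and using $j\ge\delta k/7$, we bound the remaining ideals by $(CL)^k\eta^j\le r^{2k}r^{-6k}$. Together with Step 2 this proves the proposition.
\end{proof}

\section{Proofs of Theorems \ref{lower} and \ref{asym}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{asym}]
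Let $\delta<1/8$ be a small constant, to be fixed at the end, and take $\nu$ from Proposition \ref{rare}. By Proposition \ref{typical}, it remains to show that the regular $F\in S(X)$ with $d_2(E^F/K)=r\ne t(F)$ form a negligible set. For such an $F$ write $\n=\mathfrak a\m$, where $\mathfrak a$ is the product of the prime factors in $\cA$. Put $k=\omega(\m)$ and $k_0=z^{3\delta}L$. Regularity and Lemma \ref{saddle} give $k_1(\m)\le r^\delta+L\ll z^\delta L=o(k_0)$.

\emph{Case 1: $k>k_0$.} Lemma \ref{oneprime}(i) gives $r\le\rho(\m)+\omega(\mathfrak a)$, so
$$1\le X^\sigma z^{-r}\cdot\frac{z^{\omega(\mathfrak a)}}{\N\mathfrak a^\sigma}\cdot\frac{z^{\rho(\m)}}{\N\m}.$$
The sum of the middle factor over all $\mathfrak a$ is at most $G$. Either $\rho(\m)\le2k_1(\m)+\delta k\le3\delta k/2$, or $\m$ is counted in Proposition \ref{rare}. By (\ref{harm}), the number of twists in this case is therefore
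$$\ll\cM\sum_{k>k_0}\Big(z^{3\delta k/2}\Big(\frac{3L}k\Big)^k+z^{2k+O(1)}r^{-3k}\Big)\ll\cM\sum_{k>k_0}z^{-\delta k},$$
where we have used $3L/k\le3z^{-3\delta}$ and $z\ll r$. This is negligible, since $k_0\ge L$ and $z\to\infty$.

In the other two cases $k\le k_0$. Write $s=s(F)$. Lemma \ref{ranks} gives $s\ge1$ and $r-g(\n)\le2s+O(1)$, and (\ref{event}) gives $s\le k_0+O(1)$. By (\ref{rankin}),
\begin{equation}\label{weight}
1\le\cM(\log X)^{O(1)}z^{2s}\,\PP(\n).
\end{equation}

\emph{Case 2: $k\le k_0$, and $\Sel_{\hat\phi}(E'^F/K)$ contains a non-exceptional candidate.} By (\ref{weight}) and (\ref{good}), there are at most $\cM\exp(2z^{3\delta}L\log z-z^{1/2}L+O(L))$ such twists. This is negligible.

\emph{Case 3: $k\le k_0$, and every element of $\Sel_{\hat\phi}(E'^F/K)-\langle\Delta'\rangle$ is exceptional.} There are $2^{s+1}-2\ge2^s$ such elements. Choose one, $e$, for which $Z=|e|$ is largest, so that $2^s\le\cE(Z)$. We claim that
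\begin{equation}\label{claim}
z^{2s}\le(\log X)^{O(1)}Z^{1/2}.
\end{equation}
If $\log Z\ge z^{4\delta}L$, this holds because $s\log z\ll z^{3\delta}L\log z=o(\log Z)$. Otherwise $\log\log Z\le5\delta L$. Lemma \ref{exceptional} then gives $s\ll1+\delta\log Z/L$, and so $2s\log z\ll L+\delta\log Z$. The implied constant does not depend on $\delta$, so (\ref{claim}) holds once $\delta$ is small enough.

The event $\n(e)\mid\n$ has probability at most $1/|e|$. By (\ref{weight}) and (\ref{claim}), the number of twists in this case is at most
$$\cM(\log X)^{O(1)}\sum_{e\text{ exceptional}}|e|^{-1/2},$$
which is negligible by Lemma \ref{exceptional}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
It suffices to prove the inequality along every sequence of pairs $(X,r)$ in the stated range with $X\to\infty$. After passing to a subsequence, either $r/L\to\infty$ or $r=O(L)$. The first case is contained in Proposition \ref{typical}, and the second is proved in Appendix \ref{app}.
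\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $r\sim\alpha\log X/L$, Theorem \ref{size}(ii) gives $T_r(E,X)=X^{1-\alpha+o(1)}$, and we apply Theorem \ref{asym}. For the last assertion, fix $\eta>0$ and take $X=r^{(1+\eta)r}$. Then (\ref{range}) holds for a suitable $\eps$ as $r\to\infty$, so $N_r(E,X)>0$ for all large admissible $r$.
\end{proof}

\section{Irregular Twists}\label{irreg}

Let $\Omega$ be the compositum of $K(E[4])$, $K(\sqrt U)$, and the ray class field of $M$ of modulus $8\prod_{v\in\Sigma}v$. A prime that splits completely in $\Omega$ factors in $M$ as $(\varpi)(\bar\varpi)$, where $\varpi$ is a square at every place above $\Sigma$. Let $\p_1,\dots,\p_k$ be the first $k$ such primes, and let $\varpi_1,\dots,\varpi_{2k}$ be these generators and their conjugates. Let $R_k$ be the $2k\times2k$ matrix over $\Ft$ with zero diagonal whose $(i,j)$ entry, for $i\ne j$, is zero exactly when $\varpi_j$ is a square modulo $\varpi_i$.

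\begin{proposition}\label{barrier}
If $N_r(E,X)\ll T_r(E,X)$ uniformly for $(\log X)^{1/3}\le r\le(\log X)^{2/3}$, then $\mathrm{rank}\,R_k\ge(1-o(1))k$.
\end{proposition}
\begin{proof}
As $E[2]$ is induced from the trivial module of $G_M$, we have $H^1(K,E[2])=M^\times/(M^\times)^2$. Let $\p=(\varpi)(\bar\varpi)$ be one of the $\p_i$. Since $E[4]\subset E(K_\p)$, a ramified class $d$ has $\cL_\p(d)=\langle d\rangle\times\langle d\rangle\subset\cK_\p\times\cK_\p$. Choose $d_\p$ so that $\varpi/d_\p$ is a square in the completion at $\varpi$. By conjugation, the same holds for $\bar\varpi$. With these classes at the $\p_i$, and unramified classes at all other primes outside $\Sigma$, the element $\prod\varpi_j^{x_j}$ lies in the Selmer group whenever $R_kx=0$.

Fix a small $\eta>0$. Put $X=\exp(k^2)$, $\m=\p_1\cdots\p_k$ and $X_1=X/(\N\m\max_hq(h))$, and note that $\N\m=k^{(1+o(1))k}$. Consider the twists $(h,\m\n')$ with $\N\n'<X_1$. By reciprocity, having the class $d_\p$ at each $\p\mid\m$ amounts to prescribing the values at $\n'$ of $k$ independent quadratic characters of a modulus of norm $O(\N\m)$. Since $\N\m=X_1^{o(1)}$, orthogonality and the convexity bound show that $\gg4^{-k}X_1$ squarefree ideals $\n'$ prime to $\m$ have these values. By (\ref{harm}), only $o(4^{-k}X_1)$ of them have more than $\eta k$ prime factors.

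Lemma \ref{oneprime}(i) now shows that $N_r(E,X)\ge Xk^{-(1+o(1))k}$ for some $r$ with $2k-\mathrm{rank}\,R_k-3\eta k\le r\le3k$. If $\mathrm{rank}\,R_k\le(1-4\eta)k$, then $r\ge(1+\eta)k$, and Theorem \ref{size}(ii) gives $T_r(E,X)\le Xk^{-(1+\eta+o(1))k}$. This contradicts the hypothesis when $k$ is large.
\end{proof}

\begin{thebibliography}{KMR}

\bibitem[Cas]{Cas} J. W. S. Cassels, \emph{Arithmetic on curves of genus 1. VIII}, J. Reine Angew. Math. \textbf{217} (1965).

\bibitem[DD]{DD} T. Dokchitser and V. Dokchitser, \emph{Root numbers and parity of ranks of elliptic curves}, J. Reine Angew. Math. \textbf{658} (2011).

\bibitem[Fog]{Fog} E. Fogels, \emph{\"Uber die Ausnahmenullstelle der Heckeschen $L$-Funktionen}, Acta Arith. \textbf{8} (1963).

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The size of Selmer groups for the congruent number problem}, Invent. Math. \textbf{111} (1993).

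\bibitem[HT]{HT} A. Hildebrand and G. Tenenbaum, \emph{On the number of prime factors of an integer}, Duke Math. J. \textbf{56} (1988).

\bibitem[KK]{KK} D. Kane and Z. Klagsbrun, \emph{On the joint distribution of $\Sel_\phi(E/\Q)$ and $\Sel_{\hat\phi}(E'/\Q)$ in quadratic twist families}, arXiv:1702.02687.

\bibitem[Kla]{K} Z. Klagsbrun, \emph{Selmer ranks of quadratic twists of elliptic curves with partial rational two-torsion}, Trans. Amer. Math. Soc. \textbf{369} (2017). Numbering follows the 2012 version, arXiv:1201.5408.

\bibitem[KLO]{KLO} Z. Klagsbrun and R. J. Lemke Oliver, \emph{The distribution of 2-Selmer ranks of quadratic twists of elliptic curves with partial two-torsion}, Mathematika \textbf{62} (2016).

\bibitem[KMR]{KMR} Z. Klagsbrun, B. Mazur and K. Rubin, \emph{A Markov model for Selmer ranks in families of twists}, Compos. Math. \textbf{150} (2014).

\bibitem[KS]{KS} P. Koymans and A. Smith, \emph{Tamagawa ratios and unbounded Selmer moments}, arXiv:2606.31649.

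\bibitem[Lin]{Lin} Yu. V. Linnik, \emph{A remark on the least quadratic non-residue}, Dokl. Akad. Nauk SSSR \textbf{36} (1942).

\bibitem[Liu]{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem[MR]{MR} B. Mazur and K. Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. \textbf{181} (2010).

\bibitem[Ope]{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\mathrm{Re}\,s>7/8$}, preprint, 2026.

\bibitem[PT]{PT} J. Pan and Y. Tian, \emph{On the distribution of 2-Selmer ranks of quadratic twists of elliptic curves over $\Q$}, arXiv:2503.21462.

\bibitem[Sm1]{Sm1} A. Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families II}, J. Amer. Math. Soc. (2026); arXiv:2207.05143.

\bibitem[Sm2]{Sm2} A. Smith, \emph{The Birch and Swinnerton-Dyer conjecture implies Goldfeld's conjecture}, arXiv:2503.17619.

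\bibitem[Sta]{St} H. M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. \textbf{23} (1974).

\bibitem[SD]{SD} P. Swinnerton-Dyer, \emph{The effect of twisting on the 2-Selmer group}, Math. Proc. Cambridge Philos. Soc. \textbf{145} (2008).

\bibitem[Ten]{Ten} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., 2015.

\bibitem[TZ]{TZ} J. Thorner and A. Zaman, \emph{A unified and improved Chebotarev density theorem}, Algebra Number Theory \textbf{13} (2019).

\bibitem[Xio]{X} M. Xiong, \emph{On Selmer groups of quadratic twists of elliptic curves with a two-torsion over $\Q$}, Mathematika \textbf{59} (2013).

\end{thebibliography}

\appendix

\section{Proofs of Theorems \ref{lower} and \ref{size} when $r=O(\log\log X)$}\label{app}

Here $r=O(L)$, and $z\ge1$ is the bounded quantity defined by $z-z^{-1}=4r/L$. Put $\mu(\zeta)=(\zeta+\zeta^{-1}+2)/4$. Theorem \ref{size}(i) follows from (\ref{TR}) and the next lemma.

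\begin{lemma}\label{sd}
If $x\asymp X$, $|k-r|\le\sqrt L$ and $\gamma(\Delta\Delta')=(-1)^k$, then
$$R(k,x,\gamma)\asymp Xz^{-k}(\log X)^{\mu(z)-1}L^{-1/2}.$$
\end{lemma}
\begin{proof}
For $u\in U$ and $|\zeta|=z$, the series $\prod_\p(1+\chi_u(\p)\zeta^{g(\p)}\N\p^{-s})$ is a product of complex powers of finitely many fixed Hecke $L$-functions and an Euler product that converges absolutely for $\mathrm{Re}\,s>1/2$. The Selberg--Delange method \cite[Chapter II.5]{Ten} gives
$$\sum_{\substack{\N\n<x\\ \n\text{ squarefree}}}\chi_u(\n)\zeta^{g(\n)}=x(\log x)^{\mu_u(\zeta)-1}\big(c_u(\zeta)+O(1/\log x)\big)$$
uniformly in $\zeta$. Here $\mu_u(\zeta)$ is the mean of $\chi_u(\p)\zeta^{g(\p)}$ over primes, $c_u$ is continuous, and $c_1(z)>0$. We have $\mu_1=\mu$, $\mu_{\Delta'}(\zeta)=(\zeta-\zeta^{-1})/4$, and $\mu_u=0$ for $u\notin\langle\Delta,\Delta'\rangle$.

Multiply by $\gamma(u)/|U|$, sum over $u$, and extract the coefficient of $\zeta^k$ by integrating over $\zeta=ze^{i\theta}$. As in Proposition \ref{llt}, $u$ and $u\Delta\Delta'$ contribute equally. For $u\ne1,\Delta\Delta'$ we have $\mathrm{Re}\,\mu_u(\zeta)\le\mu(z)-1/2$, so these terms may be discarded. For $u=1$, put $v=(z+z^{-1})L/4$. Then
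$$L\big(\mu(ze^{i\theta})-\mu(z)\big)=v(\cos\theta-1)+ir\sin\theta.$$
By Laplace's method the coefficient of $\zeta^k$ is asymptotic to
$$c_1(z)\,xz^{-k}(\log X)^{\mu(z)-1}(2\pi v)^{-1/2}\exp\big(-(k-r)^2/(2v)\big).\qedhere$$
\end{proof}

\subsection{Bounded $r$}
In proving Theorem \ref{lower} we may assume that $r$ is constant or that $r\to\infty$. For constant $r$ we quote Smith \cite[Theorem 2.14 and Section 3.1]{Sm1}. For our curves his theorem implies that, for each $h\in H_r$, a positive proportion of the twists $(h,\n)$ with $g(\n)\le0$, ordered by $\N\n$, have 2-Selmer rank $r$. By Lemma \ref{sd} with $r=0$, summed over $-\sqrt L\le k\le0$, there are $\gg X$ twists in $S(X)$ with this $h$ and $g(\n)\le0$. So $N_r(E,X)\gg X$, whereas $T_r(E,X)\asymp X/\sqrt L$.

\subsection{Unbounded $r$}
Now let $r\to\infty$. By Lemma \ref{ranks} it suffices to show that $s(F)=0$ for all but $o(T_r(E,X))$ of the twists counted by $T_r(E,X)$. We compute a first moment, using the linked variables of Heath-Brown \cite{HB} on product sets of primes like those of \cite{Sm1}.

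Let $\eta=(\log X)^{-B_0}$, with $B_0$ a large constant, and divide the norms into the intervals $((1+\eta)^n,(1+\eta)^{n+1}]$. Choose endpoints $y_1\sim\exp(L^3)$ and $y_2\sim\exp(\sqrt{\log X})$ of such intervals. In this appendix a prime is \emph{small} if its norm is at most $y_1$, \emph{large} otherwise, and \emph{huge} if its norm exceeds $y_2$. By the Landau--Page theorem, at most one $e_0$ with $|e_0|\le\exp(L^4)$ has a real zero exceeding $1-(\log X)^{-1/4}$. If it exists, then $|e_0|\gg_B(\log X)^B$ for all $B$, by Siegel's theorem.

For suitable constants $C_1,c_1>0$, all but $o(T_r(E,X))$ of our twists have the following properties.
\begin{enumerate}[(a)]
\item $\n$ has at most $C_1L$ prime factors, and at most $\sqrt L$ small ones.
\item $\n$ has at least $c_1L$ huge prime factors in each class of $\Gamma$.
\item The large prime factors of $\n$ lie in distinct intervals, and $\n(e_0)\nmid\n$.
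\end{enumerate}
To see this, apply the standard upper bound for sums of non-negative multiplicative functions \cite[Chapter III.3]{Ten} to $z^{g(\n)}w^{\omega_{\mathcal P}(\n)}$, where $\omega_{\mathcal P}$ counts the prime factors in a set $\mathcal P$ and $0<w\le2$. With Lemma \ref{sd} it gives
$$\sum_{F\in S(X),\ t(F)=r}w^{\omega_{\mathcal P}(\n)}\ll T_r(E,X)\sqrt L\,\exp\Big((w-1)\sum_{\p\in\mathcal P,\ \N\p\le X}\frac{z^{g(\p)}}{\N\p}\Big).$$
Taking $w=2$ gives (a), and taking $w=1/2$ gives (b). Condition (c) fails for $O(X\eta\log X+X/|e_0|)$ elements of $S(X)$. This is acceptable because $T_r(E,X)\ge X(\log X)^{-O(1)}$.

Given a twist with these properties, write $\n=\prod\p_i$. Form its \emph{box} by keeping $h$ and the small primes fixed, and letting each large $\p_i$ range over the set $\mathcal P_i$ of primes with the same interval and the same class in $\Gamma$. By Theorem \ref{cheb}, $|\mathcal P_i|\gg\eta\,\N\p_i/\log X$. Distinct boxes are disjoint, they lie in $S(2X)$, and $t=r$ on each of them. By Lemma \ref{sd} their total size is $O(T_r(E,X))$. It therefore suffices to show that $s(F)\ge1$ on a proportion $o(1)$ of each box.

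Choose $h_\gamma\in H$ with $[h_\gamma]=\gamma$ for each $\gamma\in\Gamma$, and let $\pi_i\in\cK$ correspond to the pair $(h_{[\p_i]},\p_i)$. On the box we have $F=K(\sqrt d)$ with $d=u_0\prod\pi_i$ for a fixed $u_0\in U$. By reciprocity, $\chi_{\pi_i}(\p_j)\chi_{\pi_j}(\p_i)$ is constant on the box.

An element of $\Sel_{\hat\phi}(E'^F/K)-\langle\Delta'\rangle$ has the form $e=u\prod\pi_i^{x_i}$, where $u\in U$ and the vector $x$ over $\Ft$ is supported on $\cB\cup\cC$. We must have $x\ne0$, since by (b) any $u\notin\langle\Delta'\rangle$ is a non-square at some $\p_i\in\cA$. Let $n_\cA,n_\cB,n_\cC$ be the numbers of $\p_i$ in $\cA,\cB,\cC$. By (\ref{table}), the indicator function of the local conditions on $e$ at the $\p_i\in\cA\cup\cC$ is
$$\prod_{\p_i\in\cA\cup\cC}\frac12\left(1+\left(\frac{e(d\vartheta_{\p_i})^{-x_i}}{\p_i}\right)\right)=2^{-n_\cA-n_\cC}\sum_y\prod_if_i(\p_i)\prod_{i<j}\chi_{\pi_i}(\p_j)^{(x_i+x_j)(y_i+y_j)}.$$
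Here $y$ runs over the vectors supported on $\cA\cup\cC$. The functions $f_i$ take the values $\pm1$ and depend on $u,x,y$, and $f_i$ is constant on the box unless $x_i=y_i=1$.

Call $(x_i,y_i)$ the \emph{color} of $\p_i$, and call two primes \emph{linked} if their colors differ in both coordinates. The term indexed by $(u,x,y)$ has mean $O_B((\log X)^{-B})$ on the box, for every $B$, in each of the following two situations.

\emph{Two large primes $\p_i,\p_j$ are linked.} Fix the other primes. We may suppose that $\p_j$ has the higher interval, with upper endpoint $P$, and write the term as $a(\p_i)b(\p_j)\chi_{\pi_i}(\p_j)$ with $|a|=|b|=1$. Apply Lemma \ref{large} with $Z=P$ and $m=4$. For any fixed $B'$, the sum over $\p_j$ is at most $P(\log X)^{-B'}$ in absolute value for all but $(\log X)^{O(1)}$ choices of $\p_i$. This suffices, as $|\mathcal P_i|\ge\exp(L^3/2)$.

\emph{A huge prime $\p_j$ of color other than $(1,1)$ is linked to some prime.} By the first situation we may assume that it is linked only to small primes. As a function of $\p_j$ the term is then $\pm\chi_{e_1}(\p_j)$, where $e_1$ is a non-empty product of the $\pi_i$ belonging to small primes. By (a), $|e_1|\le\exp(L^4)$, and by (c), $e_0\notin e_1U$. Theorem \ref{cheb} for $K(\sqrt U,\sqrt{e_1})$ gives the claim.

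By (a) there are only $(\log X)^{O(1)}$ terms, so all these terms may be discarded. Consider one that remains. There is a huge prime in $\cD$, and it has color $(0,0)$, so no prime has color $(1,1)$. A huge prime of color $(0,1)$ would then force $x=0$, which is excluded. A huge prime of color $(1,0)$ forces $y=0$, and the terms with $y=0$ contribute
$$\ll2^{n_\cB+n_\cC}\cdot2^{-n_\cA-n_\cC}=2^{-g(\n)}\ll2^{-r}.$$
In every other term all huge primes have color $(0,0)$. Since no two large primes are linked, one of $x$ and $y$ is supported on the small primes. By (a) and (b), these terms contribute
$$\ll2^{\sqrt L}\big(2^{n_\cB+n_\cC-c_1L}+2^{n_\cA+n_\cC-c_1L}\big)2^{-n_\cA-n_\cC}\ll2^{\sqrt L-c_1L}.$$
The mean size of $\Sel_{\hat\phi}(E'^F/K)-\langle\Delta'\rangle$ on the box is therefore $O(2^{-r})+o(1)$. This tends to zero, which completes the proof of Theorem \ref{lower}.\qed

\end{document}
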